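\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\numberwithin{equation}{section}

\title{On the infinitesimal Torelli problem for irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the infinitesimal Torelli theorem for holomorphic $n$-forms holds for every smooth complex projective $n$-fold with very ample cotangent bundle. For $n=1$ this is Max Noether's theorem.

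We then show that, for $n\ge 2$ and globally generated cotangent bundle, the theorem can fail only if the Albanese map satisfies a Laplace equation of order at most $3$ at every point. The order drops to $2$ when the Albanese variety is simple of dimension $>n(n+3)/2$. Similar results hold, modulo deformations supported on the ramification divisor, for varieties of maximal Albanese dimension. No assumption is made on the quadrics through the canonical image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about the canonical system of a smooth projective variety $X$ of dimension $n$ is whether the periods of its sections detect all first order deformations of $X$. By \cite{Gr1}, this asks whether the map
\begin{equation}\label{eq:tau}
\tau\colon H^1(T_X)\longrightarrow \Hom\bigl(H^0(K_X),H^1(\Om^{n-1}_X)\bigr)
\end{equation}
given by contraction is injective. When it is, one says that the {\em infinitesimal Torelli theorem} holds for $X$. The period map then embeds the germ of the Kuranishi space, even when the latter is singular. By Max Noether's theorem, $\tau$ is injective for curves with very ample canonical bundle. It is not injective for hyperelliptic curves of genus $\ge 3$.

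In higher dimension most positive results concern varieties given by a specific construction, such as very positive divisors and zero loci of sections of vector bundles (\cite{Gn}, \cite{Fl}). Intrinsic criteria are scarce. The obvious extension of Noether's theorem is false: there are surfaces with very ample canonical bundle for which $\tau$ has a kernel (\cite{GZ}; see also \cite{BC}).

For irregular varieties one can use the $1$-forms as well. Reider (\cite{Re1}; see also \cite{Pe}) proved that $\tau$ is injective for a class of surfaces with globally generated cotangent bundle. In arbitrary dimension, Rizzi and Zucconi \cite{RZ} used the adjoint forms of \cite{CP} and \cite{PZ} to reduce the problem to the absence of certain quadrics through the canonical image. In particular they obtain injectivity if $\Om^1_X$ is globally generated, $q(X)\ge n+1$ and the canonical image lies on no quadric of rank $\le 2n+3$. This last condition is very restrictive. For instance, if $n\ge2$, $q(X)\ge n+2$ and $\bigwedge^nH^0(\Om^1_X)\to H^0(K_X)$ is injective, then the Pl\"ucker relations give quadrics of rank $6$.

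Our starting point is the analysis of the canonical system of irregular surfaces by Mendes Lopes, Pardini and Pirola \cite{MPP}, where points in uniform position are used to control these quadrics. (The existence problem for surfaces with $p_g=2q-3$ that motivated \cite{MPP} has now been settled in \cite{DL}.) Here we evaluate the canonical system on a different finite set, the zeros of a general $1$-form, and this allows us to bypass the quadrics. We find that Noether's theorem does extend to all dimensions, provided that its hypothesis is placed on the cotangent bundle:
\smallskip

{\em If $\Om^1_X$ is very ample, then the infinitesimal Torelli theorem holds for $X$.}
\smallskip

This is a special case of Theorem \ref{thm:main}. Two other cases of that theorem have a hypothesis that can be tested at a single point. Let $n\ge 2$ and let $\Om^1_X$ be globally generated, as it is for every smooth subvariety of an abelian variety. Then $\tau$ is injective as soon as there is one point of $X$ at which the partial derivatives of orders $1,2,3$ of the Albanese map are linearly independent. If $\Alb(X)$ is simple of dimension $>n(n+3)/2$, then orders $1$ and $2$ suffice. In Theorem \ref{thm:ramified} we remove global generation, and we show under similar hypotheses that the kernel of $\tau$ is supported on the ramification divisor of the Albanese map. For surfaces with globally generated cotangent bundle these statements overlap with \cite{Re1}. We do not obtain a complete list of the varieties for which $\tau$ has a kernel (see Remark \ref{rem:limits}).

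The idea of the proof is the following. A class $\xi\in\ker\tau$ attaches to each $1$-form $\al$ an endomorphism of $H^0(K_X)$, and evaluation at a zero of $\al$ is an eigenvector of its transpose. The eigenvalues divide the zeros into blocks. Abel's theorem holds on each block separately, so the blocks cannot be single points. A general position theorem then shows that there is only one block, and this forces $\xi=0$. Zeros of $1$-forms were used in deformation questions by Reider (\cite{Re1}, \cite{Re2}), and our eigenvalues are a variant of the adjoint forms mentioned above. The general position argument is modelled on the double transitivity step in the uniform position theorem \cite[Ch.~III, \S1]{ACGH}.

Section 2 contains preliminaries. The general position theorem is proved in \S 3. In \S 4 we study the blocks defined by an element of $\ker\tau$, and in \S 5 we state and prove the Torelli theorems.
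\smallskip

\noindent{\bf Notation and conventions:} We work over $\C$. Throughout, $X$ is a smooth connected projective variety of dimension $n\ge1$ whose Albanese map $a\colon X\to A$ is generically finite onto its image. We set $V:=H^0(\Om^1_X)$ and $q:=\dim V$, so that $V^*$ is the Lie algebra of $A$. The normal sheaf $N$ is defined by
\begin{equation}\label{eq:normal}
0\to T_X\xrightarrow{\,da\,} V^*\otimes\OO_X\to N\to 0,
\end{equation}
and $\delta\colon H^0(N)\to H^1(T_X)$ is the coboundary map. We denote by $X^\circ$ the open set where $a$ is an immersion. Thus $X^\circ=X$ if and only if $\Om^1_X$ is globally generated. For $x\in X^\circ$ we regard the tangent space $T_x$ as a subspace of $V^*$. The {\em Gauss map} is $x\mapsto T_x$.

Projective spaces parametrize lines. The bundle $\Om^1_X$ is {\em (very) ample} if $\OO_{\pp(T_X)}(1)$ is. For an irreducible subvariety $Z\subset A$, we write $\langle Z\rangle$ for the abelian subvariety generated by $Z-Z$. We call $Z$ {\em symmetric} if $-Z$ is a translate of $Z$.

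\section{Auxiliary results}

\subsection{Traces and generated subvarieties}

We need Abel's theorem in the following form.

\begin{lem}\label{lem:abel}
Let $\La$ be an irreducible variety with morphisms $p\colon \La\to X$ and $\pi\colon\La\to V$, where $\pi$ is dominant and generically finite of degree $d$. Let $z_1,\dots,z_d$ be the local inverses of $\pi$ near a general point of $V$, and set $x_i:=p\circ z_i$. Then $\sum_i x_i^*s=0$ for every $s\in H^0(K_X)$.
\end{lem}
\begin{proof}
Pass to a smooth projective model of $\La$ that maps to $X$ and to $\pp^q\supset V$. The sum is the trace of the holomorphic $n$-form $p^*s$. Traces of holomorphic forms are holomorphic (\cite{Gr2}), and $H^0(\Om^n_{\pp^q})=0$.
\end{proof}

\begin{lem}\label{lem:span}
Let $Z\subset A$ be an irreducible subvariety and $W\subset V^*$ a subspace that contains the tangent space to $Z$ at a general point. Then $\dim\langle Z\rangle\le\dim W$.
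\end{lem}
\begin{proof}
For large $m$, the map $Z^{2m}\to\langle Z\rangle$ given by $\sum_{i}(z_i-z_i')$ is surjective. Its differential at a general point is therefore surjective, and it takes values in $W$.
\end{proof}

\subsection{Laplace equations}

Choose local coordinates on $X$ and a local lift $f$ of $a$ with values in $V^*$. We write $f',f'',f'''$ for its derivatives, viewed as symmetric multilinear maps on $\C^n$. The {\em osculating space} $T^{(2)}_x\subset V^*$ is the span of the first and second partial derivatives of $f$ at $x$. Hence
\begin{equation}\label{eq:osc}
\dim T^{(2)}_x\le n(n+3)/2.
\end{equation}

We say that $X$ {\em satisfies no Laplace equation of order $\le k$} if, at some point, the partial derivatives of $f$ of orders $1,\dots,k$ are linearly independent (cf.\ \cite{GH} for this circle of ideas). This does not depend on the coordinates. If it holds at one point, then it holds on a dense Zariski open set. For $k=2$ it means that the second fundamental form $S^2T_x\to V^*/T_x$ is injective at a general point.

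The {\em tangent map} $t\colon TX^\circ\to V^*$ is given in coordinates by $t(x,v)=f'(x)v$. Its differential is
\begin{equation}\label{eq:dt}
dt(\dot x,\dot v)=f''(\dot x,v)+f'(\dot v).
\end{equation}
We will use the following finiteness property.
\begin{itemize}
\item[(F)] There is a dense Zariski open set $X'\subset X^\circ$ such that each nonzero $w\in V^*$ lies in $T_x$ for only finitely many $x\in X'$.
\end{itemize}

\begin{lem}\label{lem:laplace}
Assume that $n\ge 2$ and that $X$ satisfies no Laplace equation of order $\le 2$. Then:
\begin{enumerate}
\item property {\rm (F)} holds;
\item if $\phi$ is a biholomorphism between connected open subsets of $X^\circ$ with $T_{\phi(x)}=T_x$ for all $x$, then there is $\la\in\C^*$ such that $\phi^*\be=\la\be$ for all $\be\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X'$ be the open set where the derivatives of orders $1$ and $2$ are independent.

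(1) By \eqref{eq:dt}, the map $t$ is an immersion at $(x,v)$ whenever $x\in X'$ and $v\ne0$. So the fibre of $t|_{TX'}$ over $w\neq 0$ is a discrete algebraic set, hence finite.

(2) We may work in a coordinate ball in $X'$. Let $g$ be a lift of $a\circ\phi$. Then $g'=f'\circ J$ for an invertible matrix $J=J(x)$. The symmetry of $g''$ gives $f''(Ju,v)\equiv f''(u,Jv)$ modulo $T_x$. Therefore $(Ju)\cdot v=u\cdot(Jv)$ in $S^2\C^n$. Taking $v$ independent of $u$ and using unique factorization, we see that every $u\ne0$ is an eigenvector of $J$. So $dg=\la\,df$ for a nowhere vanishing function $\la$. Then $d\la\wedge df=0$. Since $df$ has rank $n\ge2$, this gives $d\la=0$.
\end{proof}

\section{The zeros of a general $1$-form}

\subsection{Pairs of zeros}\label{ss:pairs}

Consider the conormal variety (cf.\ \cite{FK})
$$\La:=\{(x,\al)\in X^\circ\times V : \al(x)=0\},$$
with its projection $\pi\colon\La\to V$. It is a vector bundle of rank $q-n$ over $X^\circ$, so it is smooth and irreducible of dimension $q$.

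\begin{lem}\label{lem:dominant}
If {\rm (F)} holds, then $\pi$ is dominant.
\end{lem}
\begin{proof}
Suppose that the closure $M$ of $\pi(\La)$ has codimension $c>0$. On a dense open subset of $\La$ we have $x\in X'$, the point $\al$ is smooth on $M$, and $d\pi$ has image $T_\al M$ and kernel of dimension $c$.

The $1$-form $\langle\al,df\rangle$ vanishes on $\La$. Taking its exterior derivative we get
$$\langle d\pi(u'),df(u)\rangle=\langle d\pi(u),df(u')\rangle$$
for all tangent vectors $u,u'$ at a point of $\La$. Hence $df$ maps $\ker d\pi$ into $(T_\al M)^\perp$. It does so injectively, and both spaces have dimension $c$. So $(T_\al M)^\perp\subset T_x$. For a general $\al\in M$ this holds for a $c$-dimensional family of points $x\in X'$, contradicting (F).
\end{proof}

For the rest of this subsection assume that $\pi$ is dominant, of degree $d$. Let $U\subset V$ be a small ball around a general point. The zeros in $X^\circ$ of $\al\in U$ are then given by holomorphic submersions
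$$x_1,\dots,x_d\colon U\to X^\circ,$$
which we call simply {\em the zeros}. Since $\La$ is irreducible, monodromy permutes them transitively.

The points $(x_i(\al),x_j(\al),\al)$ are Zariski dense in an irreducible component $\Ga_{ij}$ of $\La\times_V\La$, of dimension $q$. Let $C_{ij}\subset X\times X$ be the closure of the image of $\Ga_{ij}$. Both projections $p_1,p_2\colon C_{ij}\to X$ are surjective. We set
$$k_{ij}:=\dim (T_x\cap T_y)\quad\text{for general }(x,y)\in C_{ij}.$$

\begin{lem}\label{lem:dimC}
We have $\dim C_{ij}=2n-k_{ij}$. The component $\Ga_{ij}$ is the same for all pairs with $k_{ij}=0$.
\end{lem}
\begin{proof}
Over a dense open subset of $C_{ij}$, the fibre product $\La\times_V\La$ is the vector bundle with fibres $(T_x+T_y)^\perp$, of rank $q-2n+k_{ij}$. This bundle is irreducible and contains a dense subset of the component $\Ga_{ij}$, so its closure is $\Ga_{ij}$. This gives the dimension formula and shows that $C_{ij}$ determines $\Ga_{ij}$. If $k_{ij}=0$, then $C_{ij}=X\times X$.
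\end{proof}

We say that $x_i$ and $x_j$ are {\em transversal} if $k_{ij}=0$. We say that they are {\em homothetic}, with {\em ratio} $\la\in\C^*$, if
$$x_j^*\be=\la\, x_i^*\be\quad\text{for all }\be\in V.$$
Equivalently, $p_2^*\be=\la p_1^*\be$ on the smooth locus of $C_{ij}$. Being homothetic is an equivalence relation, and it implies $k_{ij}=n$.

\begin{lem}\label{lem:ratio}
If $A$ is not isogenous to a power of an elliptic curve, then every ratio is $\pm1$. The ratio $-1$ can occur only if $a(X)$ is symmetric.
\end{lem}
\begin{proof}
Monodromy preserves ratios and is transitive, so each ratio occurs with any prescribed first index $i$. Hence the finite set of ratios is closed under multiplication, and it consists of roots of unity.

Let $\la$ be the ratio of $(x_i,x_j)$ and let $\widetilde C$ be a desingularization of $C_{ij}$. The maps $a\circ p_1$ and $a\circ p_2$ induce surjections $H_1(\widetilde C,\Q)\to H_1(A,\Q)\subset V^*$, and the second is $\la$ times the first. So multiplication by $\la$ preserves $H_1(A,\Q)$.

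If $\la$ is not real, then for every nonzero $e\in H_1(A,\Q)$ the line $\C e$ projects to an elliptic curve isogenous to $\C/(\Z+\la\Z)$. These curves generate $A$, which proves the first statement. If $\la=-1$, then $a\circ p_1+a\circ p_2$ is constant, so $a(X)$ is symmetric.
\end{proof}

\begin{lem}\label{lem:diagonal}
Assume that $\Om^1_X$ is globally generated. If $i\neq j$ and $x_i,x_j$ are homothetic, then $C_{ij}$ meets the diagonal of $X\times X$ in a finite set.
\end{lem}
\begin{proof}
Let $(x_0,x_0)\in C_{ij}$. Choose a lift $f$ of $a$ near $x_0$ with $f(x_0)=0$. It is a local embedding. The function $f(y)-\la f(x)$ is constant on each local branch of $C_{ij}$ at $(x_0,x_0)$, so it vanishes there. If $\la=1$, these branches lie in the diagonal, which is impossible for $i\ne j$. If $\la\ne1$, any nearby point $(x,x)\in C_{ij}$ satisfies $f(x)=0$, so $x=x_0$.
\end{proof}

\subsection{A general position theorem}\label{ss:gp}

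We say that the zeros are {\em in general position} if $\pi$ is dominant and any two zeros are either transversal or homothetic. Consider the following condition.
\begin{itemize}
\item[$(*)$] No irreducible subvariety $Z$ of positive dimension through a general point of $X$ satisfies $\dim\langle a(Z)\rangle\le n(n+3)/2$.
\end{itemize}
It holds, for instance, if $A$ is simple and $q>n(n+3)/2$. The hypotheses under which we shall work are:
\begin{itemize}
\item[(A)] there is a dense Zariski open set $X'\subset X^\circ$ such that $T_x\cap T_y=0$ for all distinct $x,y\in X'$;
\item[(B)] $n\ge2$ and $X$ satisfies no Laplace equation of order $\le3$;
\item[(C)] $n\ge 2$, $X$ satisfies no Laplace equation of order $\le2$, and $(*)$ holds;
\item[(D)] $\Om^1_X$ is ample and globally generated, the Gauss map is birational onto its image, and $(*)$ holds.
\end{itemize}

\begin{thm}\label{thm:position}
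In each of the cases {\rm (A)--(D)} the zeros are in general position. In cases {\rm (A)} and {\rm (D)} any two distinct zeros are transversal.
\end{thm}
\begin{proof}
Property (F) holds in all cases. This is clear for (A), and it follows from Lemma \ref{lem:laplace} for (B) and (C). In case (D), the morphism $\pp(T_X)\to\pp(V^*)$ is finite by ampleness. So $\pi$ is dominant by Lemma \ref{lem:dominant}.

Fix $i,j$ with $k:=k_{ij}>0$ and put $C:=C_{ij}$. In case (A), a general point of $C$ lies in $X'\times X'$, so $C$ is the diagonal and $i=j$. We treat the other cases in three steps.
\smallskip

\noindent{\bf Step 1:} {\em Let $(x,y)\in C$ and $w=f'(x)v\in T_x\cap T_y$ be general. Then $t$ embeds a neighbourhood of $(x,v)$ as a submanifold of $V^*$ containing a neighbourhood of $w$ in $T_y$. In particular $T_y\subset T_x^{(2)}$.}

Let $I$ be the variety of triples $(x,y,w)$, where $(x,y)$ ranges over a small enough dense open subset of $C\cap(X'\times X')$ and $0\ne w\in T_x\cap T_y$. By Lemma \ref{lem:dimC}, it is irreducible of dimension $2n$. By (F), the two natural maps $e_1,e_2\colon I\to TX'$ have finite fibres. As $\dim TX'=2n$, they are local biholomorphisms at a general point of $I$. Again by (F), the map $t$ is an immersion at a general point of $TX'$.

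Since $t\circ e_1=t\circ e_2$, the germs of $t$ at $e_1(x,y,w)$ and at $e_2(x,y,w)$ have the same image. The image of the second germ contains the germ of $T_y$ at $w$. By \eqref{eq:dt}, the tangent space to the image of the first lies in $T_x^{(2)}$.
\smallskip

\noindent{\bf Step 2:} {\em We have $k=n$.}

Consider case (B), and let $w'\in T_y$. By Step 1 there is a holomorphic arc $(x(\epsilon),v(\epsilon))$ through $(x,v)$ such that
$$f'(x(\epsilon))v(\epsilon)=w+\epsilon w'.$$
Differentiating twice at $\epsilon=0$ gives $f'''(\dot x,\dot x,v)\in T^{(2)}_x$. Since $x$ is general in $X$, hypothesis (B) yields $\dot x\cdot\dot x\cdot v=0$ in $S^3\C^n$. Hence $\dot x=0$, and $w'=f'(\dot v)\in T_x$. So $T_y=T_x$.

Consider cases (C) and (D), and suppose that $k<n$. For general $x$, the components $Z$ of $p_2(p_1^{-1}(x))$ have dimension $n-k>0$. As $x$ varies they sweep out a dense open subset of $X$. By Step 1, the general tangent spaces of $a(Z)$ lie in the fixed space $T^{(2)}_x$. By Lemma \ref{lem:span} and \eqref{eq:osc}, this contradicts $(*)$.
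\smallskip

\noindent{\bf Step 3:} {\em Conclusion.}

Now $\dim C=n$. Near a general point, $C$ is therefore the graph of a local biholomorphism $\phi$ with $T_{\phi(x)}=T_x$. In cases (B) and (C), the zeros $x_i$ and $x_j$ are homothetic by Lemma \ref{lem:laplace}. In case (D), the map $\phi$ is the identity, so $i=j$.
\end{proof}

\section{Deformations that annihilate the canonical system}

In this section we fix a class $\xi\in\ker\tau$.

\subsection{Eigenvalues and blocks}

\begin{lem}\label{lem:nu}
There is $\nu\in H^0(N)$ such that $\xi=\delta(\nu)$.
\end{lem}
\begin{proof}
By \eqref{eq:normal}, we must show that the contraction $\xi\cdot\al\in H^1(\OO_X)$ vanishes for every $\al\in V$. Identify $\Om^{n-1}_X$ with $T_X\otimes K_X$. For every $s\in H^0(K_X)$ we have $\xi\otimes s=0$ in $H^1(T_X\otimes K_X)$. Contracting with $\al$, we get $(\xi\cdot\al)\cup s=0$ in $H^1(K_X)$.

By Hodge theory, $\xi\cdot\al$ is the class of $\overline{\be}_1$ for some $\be_1\in V$. Suppose $\be_1\ne0$. Since $a$ is generically finite, there are $\be_2,\dots,\be_n\in V$ with $s:=\be_1\wedge\dots\wedge\be_n\ne0$. Then $\overline{\be}_1\cup s=0$ implies $\int_X s\wedge\overline s=0$, which is absurd.
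\end{proof}

We fix such a $\nu$. For $x\in X^\circ$ we have $\nu(x)\in V^*/T_x$, so there is a regular function
$$h\colon\La\to\C,\qquad h(x,\al):=\langle\al,\nu(x)\rangle.$$

\begin{lem}\label{lem:m}
There is a linear map $V\to\End H^0(K_X)$, $\al\mapsto m_\al$, such that
\begin{equation}\label{eq:eigen}
(m_\al s)(x)=h(x,\al)\,s(x)
\end{equation}
for all $(x,\al)\in\La$ and all $s\in H^0(K_X)$.
\end{lem}
\begin{proof}
Tensor \eqref{eq:normal} with $K_X$. The coboundary of $\nu\otimes s$ is $\xi\otimes s=0$, so $\nu\otimes s$ lifts to an element $\tilde s\in V^*\otimes H^0(K_X)$. Choose these lifts linearly in $s$ and set $m_\al s:=\langle\al,\tilde s\rangle$.
\end{proof}

For the rest of this section assume that $\pi$ is dominant. With the notation of \S\ref{ss:pairs}, put $h_i(\al):=h(x_i(\al),\al)$. We say that $x_i$ and $x_j$ lie in the same {\em block} if $h_i=h_j$ as functions on $U$.

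\begin{prop}\label{prop:blocks}\
\begin{enumerate}
\item If there is only one block, then $\xi=\delta(\nu')$ for a torsion section $\nu'$ of $N$.
\item For every block $B$ and every $s\in H^0(K_X)$ we have $\sum_{x_i\in B}x_i^*s=0$.
\item If the zeros are in general position and there is more than one block, then any two zeros in the same block are homothetic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) All the conjugates of $h$ over $\C(V)$ coincide, so $h\in\C(V)$. The system $|K_X|$ has no base points on $X^\circ$. Hence \eqref{eq:eigen} shows that $h(x,\al)$ is an eigenvalue of the transpose of $m_\al$. The equation $\det(h\cdot{\rm id}-m_\al)=0$ makes $h$ integral over $\C[V]$, so $h$ is a polynomial. Being homogeneous of degree $1$, it is given by a vector $v\in V^*$. Let $\nu'$ be the difference between $\nu$ and the image of $v$ in $H^0(N)$. Then $\nu'$ vanishes on $X^\circ$ and $\delta(\nu')=\xi$.

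(2) Fix $\al\in U$ at which the functions $h_i$ of different blocks take different values. Choose a polynomial $P$ such that $P(h_i(\al))$ is $1$ for $x_i\in B$ and $0$ otherwise. By \eqref{eq:eigen}, the form $s':=P(m_\al)s$ agrees with $s$ at $x_i(\al)$ for $x_i\in B$, and it vanishes at the remaining points $x_i(\al)$. Lemma \ref{lem:abel}, applied to $s'$, gives the required identity at the point $\al$. Such points are dense in $U$.

(3) Suppose that $x_i$ and $x_j$ are transversal and $h_i=h_j$. Then $h(x,\al)=h(y,\al)$ on $\Ga_{ij}$. By Lemma \ref{lem:dimC}, any two transversal zeros then lie in the same block. No zero is homothetic to both $x_i$ and $x_j$, so every zero is transversal to one of them. Hence there is only one block.
\end{proof}

\subsection{The globally generated case}\label{ss:gg}

Assume in addition that $\Om^1_X$ is globally generated. The projectivization of $\La$ is then a smooth projective variety
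$$\overline\La\subset X\times\pp(V),$$
and $\overline\pi\colon\overline\La\to\pp(V)$ is generically finite of degree $d$. Let $\ell$ be a nonzero linear form on $V$, and let $Y$ be the normalization of $\pp(V)$ in the field $\C(\pp(V))(h/\ell)$. Then $\overline\pi$ factors as $\overline\La\to Y\to\pp(V)$, and the general fibres of $\overline\La\to Y$ are the blocks.

Take the inverse images of a general line $L\subset\pp(V)$. By Bertini's theorem we obtain maps of smooth irreducible curves
$$D\xrightarrow{\ \rho\ }E\xrightarrow{\ \sigma\ }L.$$

\begin{prop}\label{prop:ramified}
The map $\rho$ is not \'etale. In particular, it is not an isomorphism.
\end{prop}
\begin{proof}
Let $M$ and $H$ be the pull-backs to $D$ of $K_X$ and $\OO_L(1)$. The curve $D\subset X\times L$ is the zero scheme of a section of $\Om^1_X\boxtimes\OO_L(1)$. Adjunction gives $K_D=2M+(n-2)H$, and so
\begin{equation}\label{eq:chi}
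\chi(M)=\frac{(2-n)d}{2}<d.
\end{equation}

Let $\mathcal F\subset\sigma_*\rho_*M$ be the saturation of the subsheaf generated by $H^0(K_X)$, and let $r>0$ be its rank. It is a generically globally generated bundle on $L\cong\pp^1$, so $\chi(\mathcal F)\ge r$.

Parametrize $L$ by $\al_0+z\al_1$ and set $\eta:=h(x,\al_0+z\al_1)\in\C(D)$. Then $\C(E)=\C(z)[\eta]$. By \eqref{eq:eigen}, for $s\in H^0(K_X)$ we have
$$\eta\, s=m_{\al_0}s+z\,m_{\al_1}s\quad\text{on }D.$$
So the generic fibre of $\mathcal F$ is a vector space over $\C(E)$. It therefore defines a subbundle $\mathcal G\subset\rho_*M$ with $\sigma_*\mathcal G=\mathcal F$. If $e=\deg\sigma$, the ranks of $\mathcal G$ and $\rho_*M$ are $r/e$ and $d/e$.

Suppose that $\rho$ is \'etale. The pull-back of $\rho_*M$ to a Galois closure of $\rho$ is then a direct sum of line bundles of the same degree. Hence $\rho_*M$ is semistable. By Riemann--Roch on $E$ we get
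$$1\le\frac{\chi(\mathcal F)}{r}=\frac{\chi(\mathcal G)}{r}\le\frac{\chi(\rho_*M)}{d}=\frac{\chi(M)}{d},$$
contradicting \eqref{eq:chi}.
\end{proof}

\section{The Torelli theorems}

We refer to \S\ref{ss:gp} for hypotheses (A)--(D). When $\Om^1_X$ is globally generated we also consider:
\begin{itemize}
\item[(E)] the map $\overline\pi\colon\overline\La\to\pp(V)$ is surjective, and its ramification divisor is reduced and irreducible.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety with globally generated cotangent bundle. If one of {\rm (A)--(E)} holds, then the map $\tau$ of \eqref{eq:tau} is injective.
\end{thm}

\begin{thm}\label{thm:ramified}
Let $X$ be a smooth projective variety of maximal Albanese dimension. Assume one of the following:
\begin{enumerate}
\item {\rm (A)} holds;
\item {\rm (B)} or {\rm (C)} holds, $A$ is not isogenous to a power of an elliptic curve, and either $n$ is even or $a(X)$ is not symmetric.
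\end{enumerate}
Then every element of $\ker\tau$ is the image under $\delta$ of a torsion section of $N$. In particular, $\tau$ is injective if $a$ is an immersion outside a subset of codimension $\ge2$.
\end{thm}

Before giving the proofs we record two consequences.

\begin{cor}\label{cor:noether}
If $\Om^1_X$ is very ample, then the infinitesimal Torelli theorem holds for $X$. Equivalently, the multiplication map
$$H^0(K_X)\otimes H^{n-1}(\Om^1_X)\to H^{n-1}(\Om^1_X\otimes K_X)$$
is surjective.
\end{cor}
\begin{proof}
The map $\pp(T_X)\to\pp(V^*)$ is an embedding. So $\Om^1_X$ is globally generated and (A) holds with $X'=X$. The two formulations are equivalent by Serre duality.
\end{proof}

\begin{cor}\label{cor:surfaces}
Let $S$ be a surface with $q\ge6$ that has no irrational pencil of genus $\ge q-5$. Assume that the second fundamental form of its Albanese map is injective at one point. Then the infinitesimal Torelli theorem holds for $S$ in each of the following cases:
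\begin{enumerate}
\item $\Om^1_S$ is globally generated;
\item the subsystem of $|K_S|$ defined by $\bigwedge^2H^0(\Om^1_S)$ has no fixed part, and $\Alb(S)$ is not isogenous to a power of an elliptic curve.
\end{enumerate}
\end{cor}
\begin{proof}
It suffices to check $(*)$. Suppose that it fails. Since $q>5$ and $A$ has only countably many abelian subvarieties, there is an abelian subvariety $A'$ of dimension $\le5$ such that $S\to A/A'$ contracts a curve through a general point. The image generates $A/A'\ne0$, so it is a curve of geometric genus $\ge q-5$. The Stein factorization is then an irrational pencil of genus $\ge q-5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\xi\in\ker\tau$. The map $\pi$ is dominant, by Theorem \ref{thm:position} or by (E), so the results of \S4 apply. Since $N$ is locally free, by Proposition \ref{prop:blocks}(1) it is enough to prove that there is only one block. Assume that there are several. We show that $\rho\colon D\to E$ is \'etale, contradicting Proposition \ref{prop:ramified}.
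\smallskip

\noindent{\em Cases {\rm (A)} and {\rm (D)}.} By Theorem \ref{thm:position} and Proposition \ref{prop:blocks}(3), each block consists of a single zero. So $\rho$ is an isomorphism.
\smallskip

\noindent{\em Cases {\rm (B)} and {\rm (C)}.} By the same two results, zeros in the same block are homothetic. Let $F$ be the set of points $x\in X$ such that $(x,x)\in C_{ij}$ for some homothetic pair with $i\ne j$. It is finite by Lemma \ref{lem:diagonal}. The linear spaces $\pp(T_x^\perp)\subset\pp(V)$, for $x\in F$, have codimension $n\ge2$, so the general line $L$ misses them. Thus no point of $D$ lies over $F$.

Suppose that $\rho$ ramifies at a point $(x_0,[\al_0])$. Then there are pairs of distinct points of $D$, each pair lying in a general fibre of $\rho$, which converge to this point. Their images in $X\times X$ lie in the union of the $C_{ij}$ just considered. This union is closed, so $x_0\in F$, a contradiction.
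\smallskip

\noindent{\em Case {\rm (E)}.} Let $R$ be the ramification divisor. The map $\sigma\colon E\to L$ has degree $>1$, so it is ramified. Since $L$ is general, $Y\to\pp(V)$ ramifies along a divisor, and this divisor must be the image of $R$. As $R$ is reduced, $\overline\pi$ has ramification index $2$ along $R$. Hence $\overline\La\to Y$ is unramified at a general point of $R$. The curve $D$ meets $R$ only at general points, so $\rho$ is \'etale. \qed

\subsection{Proof of Theorem \ref{thm:ramified}}

Let $\xi\in\ker\tau$. By Theorem \ref{thm:position} the zeros are in general position. Every ratio $\la$ satisfies $\la^n=1$. In case (1) this is because distinct zeros are transversal, and in case (2) it follows from Lemma \ref{lem:ratio}.

Suppose that there is more than one block, and let $B$ be the block of $x_1$. By Proposition \ref{prop:blocks}(3), each $x_i\in B$ is homothetic to $x_1$, say with ratio $\la_i$. Choose $\be_1,\dots,\be_n\in V$ with $s:=\be_1\wedge\dots\wedge\be_n\ne0$. Proposition \ref{prop:blocks}(2) gives
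$$0=\sum_{x_i\in B}x_i^*s=\Bigl(\sum_{x_i\in B}\la_i^n\Bigr)x_1^*s=|B|\,x_1^*s.$$
This is impossible, because $x_1$ is a submersion. So there is only one block, and the first assertion follows from Proposition \ref{prop:blocks}(1).

By \eqref{eq:normal}, the sheaf $N$ has projective dimension $\le1$. Its associated points therefore have codimension $\le1$. If $X\setminus X^\circ$ has codimension $\ge2$, it follows that $N$ is torsion free, and so $\xi=0$. \qed

\begin{rem}
The hypotheses are inherited by subvarieties. If $\Om^1_X$ is very ample, so is the cotangent bundle of every smooth subvariety of $X$. Suppose instead that $\Om^1_X$ is globally generated and that the derivatives of $a$ of orders $1,2,3$ are independent at a point $x$. Then every smooth subvariety of dimension $\ge2$ through $x$ satisfies (B). In both situations all these subvarieties satisfy the infinitesimal Torelli theorem, with no condition on their degree or on their normal bundle.
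\end{rem}

\begin{rem}\label{rem:limits}
The conditions on Laplace equations in (B) and (C) cannot be dropped. Let $X$ be a product of two curves of genus $\ge6$, the first of which is hyperelliptic. Then $\Om^1_X$ is globally generated and $(*)$ holds. However, the deformations of the first factor that are anti-invariant under its involution lie in $\ker\tau$. Here the Albanese map satisfies the Laplace equation $\partial^2f/\partial z_1\partial z_2=0$.

We do not know whether every failure of the infinitesimal Torelli theorem for a variety of general type with globally generated cotangent bundle comes from hyperelliptic curves.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, {\em Geometry of algebraic curves, I}, Springer, New York, 1985.

\bibitem[BC]{BC} I.~Bauer and F.~Catanese, {\em Symmetry and variation of Hodge structures}, Asian J. Math. {\bf 8} (2004), 363--390.

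\bibitem[CP]{CP} A.~Collino and G.P.~Pirola, {\em The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. {\bf 78} (1995), 59--88.

\bibitem[DL]{DL} J.~Du and S.~Ling, {\em Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

\bibitem[Fl]{Fl} H.~Flenner, {\em The infinitesimal Torelli problem for zero sets of sections of vector bundles}, Math. Z. {\bf 193} (1986), 307--322.

\bibitem[FK]{FK} J.~Franecki and M.~Kapranov, {\em The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. {\bf 104} (2000), 171--180.

\bibitem[GZ]{GZ} U.~Garra and F.~Zucconi, {\em Very ampleness and the infinitesimal Torelli problem}, Math. Z. {\bf 260} (2008), 31--46.

\bibitem[Gn]{Gn} M.~Green, {\em The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. {\bf 55} (1985), 135--156.

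\bibitem[Gr1]{Gr1} P.~Griffiths, {\em Periods of integrals on algebraic manifolds, II}, Amer. J. Math. {\bf 90} (1968), 805--865.

\bibitem[Gr2]{Gr2} P.~Griffiths, {\em Variations on a theorem of Abel}, Invent. Math. {\bf 35} (1976), 321--390.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, {\em Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 355--452.

\bibitem[MPP]{MPP} M.~Mendes Lopes, R.~Pardini and G.P.~Pirola, {\em On the canonical map of surfaces with $q\ge6$}, Sci. China Math. {\bf 54} (2011), 1725--1739.

\bibitem[Pe]{Pe} C.~Peters, {\em Some remarks about Reider's article ``On the infinitesimal Torelli theorem for certain irregular surfaces of general type''}, Math. Ann. {\bf 281} (1988), 315--324.

\bibitem[PZ]{PZ} G.P.~Pirola and F.~Zucconi, {\em Variations of the Albanese morphisms}, J. Algebraic Geom. {\bf 12} (2003), 535--572.

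\bibitem[Re1]{Re1} I.~Reider, {\em On the infinitesimal Torelli theorem for certain irregular surfaces of general type}, Math. Ann. {\bf 280} (1988), 285--302.

\bibitem[Re2]{Re2} I.~Reider, {\em Bounds on the number of moduli for irregular surfaces of general type}, Manuscripta Math. {\bf 60} (1988).

\bibitem[RZ]{RZ} L.~Rizzi and F.~Zucconi, {\em Differential forms and quadrics of the canonical image}, arXiv:1409.1826.

\end{thebibliography}
\end{document}
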